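\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Visits}{\textsc{Visits}}
\newcommand{\Position}{\textsc{Position}}
\newcommand{\Parent}{\textsc{Parent}}
\newcommand{\Witness}{\textsc{Witness}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Count}{\textsc{Count}}

\title{Local access to random walks and uniform spanning trees in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for a way to inspect a uniform spanning tree of a large grid without generating it. First we consider a simple random walk of about $N^d$ steps on the torus $(\Z/N\Z)^d$, $d\geq 3$, and give an algorithm which lists the visits to any given vertex in time polylogarithmic in $N$. The vertices may be chosen adaptively and in any number, and all answers agree with a single walk up to a polynomially small error probability. Next we deduce local access, in polylogarithmic time per query, to the uniform spanning trees of the torus and of the box and to the uniform spanning forest of $\Z^d$.
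\end{abstract}

\section{Introduction}
The uniform spanning tree of a finite connected graph is a basic model of probability and statistical mechanics. A classical way to sample it is due to Aldous~\cite{A} and Broder~\cite{B}. One runs a simple random walk $X$ from a root until all vertices have been visited, and joins each vertex $v\neq X_0$ to
\begin{equation}\label{ab}
\mathrm{parent}(v)=X_{H(v)-1},\qquad H(v)=\min\{n\geq 0: X_n=v\}.
\end{equation}
The resulting tree is uniformly distributed. Faster methods were found by Wilson~\cite{W} and Schild~\cite{S}, among others. On a grid of side $N$ in $\Z^d$, any method which writes down the tree needs at least of order $N^d$ operations, however small the part we wish to see.

Goldreich, Goldwasser and Nussboim~\cite{GGN} proposed to generate large random objects on demand. A \emph{local access} algorithm receives queries one at a time and answers them as if one sample had been drawn in advance. It is considered efficient if each query takes polylogarithmic time. Even et al.~\cite{ELMR} achieved this for preferential attachment graphs. Biswas, Rubinfeld and Yodpinyanee~\cite{BRY} did so for several other random graphs and for Dyck paths, for which they can also locate returns to a given height. Biswas, Pyne and Rubinfeld~\cite{BPR} gave efficient access to the \emph{position} of a walk at a given time on abelian Cayley graphs of small degree, and showed that this is impossible on random regular graphs. For spin systems with local interactions and decaying correlations there are the local samplers of Anand and Jerrum~\cite{AJ} and of Liu, Wang and Yin~\cite{LWY}.

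As far as we know, it has remained open whether the uniform spanning tree of a $d$-dimensional grid admits efficient local access. Being a tree is not a local constraint, so the samplers for spin systems do not apply. By the transfer current theorem of Burton and Pemantle~\cite{BP}, edges can be revealed one at a time from their conditional probabilities. The $q$-th query then requires the update of a $q\times q$ matrix, which is efficient only for polylogarithmically many queries. Wilson's algorithm can be stopped early, but the walks it runs have lengths polynomial in $N$. The local algorithms of Peng and Wang~\cite{PW} for expanders produce a spanning tree, but not a uniform one.

In this paper we answer the question affirmatively for all $d\geq 3$. Our first main result concerns the walk itself. It provides efficient access to the \emph{inverse} of the map $n\mapsto X_n$ on the torus. Our second main result follows from the first through (\ref{ab}). It gives the parent of any vertex of the tree in polylogarithmic time, regardless of how many queries came before.

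As in \cite{GGN,BPR}, we build the walk by repeated bisection of time. The obstacle is transience. Before reaching $v$, the walk passes within distance $r$ of $v$ about $r^{d-2}$ times, so refining every piece which comes near $v$ would cost about $N^{d-2}$. We refine only a few randomly chosen pieces. The others must then be conditioned to avoid all the vertices queried so far, and this conditioning is intractable. Our main idea is to impose a slightly stronger conditioning, under which the two halves of a piece have an explicit law. The strengthening is arranged so that no constant factor is lost from one level of the bisection to the next. We also use three standard tools: thinning of Poisson processes~\cite{LS}, sampling from a weighted union in the manner of Karp, Luby and Madras~\cite{KLM}, and a Bernoulli factory for a quotient, see Nacu and Peres~\cite{NP}.

The rest of the paper has three parts. Section~2 states the two theorems. Section~3 describes an ideal scheme, whose law is easy to identify, and an implementable scheme which approximates it. Section~4 contains the proofs.

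\section{Local access theorems}
Fix $d\geq 3$. Throughout, $C$ denotes a constant which depends only on $d$ and may change from line to line. Let $N\geq 3$, $\T=(\Z/N\Z)^d$ and $0<\delta\leq 1/2$. Time is counted in bit operations, and the algorithms use fair random bits.

A \emph{strategy} is a rule which chooses each query as a function of the previous answers. An algorithm gives \emph{local access with error $\delta$} to a random object if, for every strategy, its run can be coupled with a sample of the object so that, with probability at least $1-\delta$, all its answers are correct for that sample. The number of queries is not restricted. Randomised strategies are covered by conditioning on their randomness.

Let $X_0,\dots,X_T$, $T\geq 1$, be the simple random walk on $\T$ from a given vertex. We consider the queries
\begin{equation*}
\Position(n)=X_n,\qquad \Visits(v)=\{n\leq T: X_n=v\}.
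\end{equation*}

\begin{thm}\label{walk}
There is an algorithm which gives local access with error $\delta$ to the walk through $\Position$ and $\Visits$ queries. It needs no preprocessing, and each query takes time at most
\begin{equation}\label{time}
C\left(1+\frac{T}{N^d}\right)\log^C\frac{NT}{\delta}.
\end{equation}
\end{thm}

The sets $\Visits(v)$ have average size $(T+1)/N^d$, so (\ref{time}) is optimal up to the logarithmic factor.

For a spanning tree with a given root, $\Parent(v)$ returns the neighbour of $v$ on the path to the root. The uniform spanning forest of $\Z^d$ is the limit of the uniform spanning trees of large boxes, see Pemantle~\cite{P}.

\begin{thm}\label{tree}
\textup{(i)} There is an algorithm which gives local access with error $\delta$, through $\Parent$ queries, to the uniform spanning tree of $\T$ or of the box $\{0,\dots,N-1\}^d$, with any given root. Each query takes time at most $C\log^C(N/\delta)$.

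\textup{(ii)} For every integer $R\geq 1$ there is an algorithm which gives local access with error $\delta$ to the uniform spanning forest of $\Z^d$, through membership queries for edges in $[-R,R]^d$. Each query takes time at most $C\log^C(R/\delta)$.
\end{thm}

Both theorems are proved in Section~4.

\begin{remark}\upshape
An edge belongs to the tree if and only if one of its ends is the parent of the other, so (i) also gives edge queries. The path from a vertex to the root is a loop-erased random walk~\cite{P}. Following parents therefore samples the loop-erased walk between two vertices in polylogarithmic time per edge of the output, without spending time on the erased loops. With $T=\lfloor uN^d\rfloor$, Theorem~\ref{walk} gives local access to the vacant set of the walk.
\end{remark}

\begin{remark}\upshape
The algorithms keep a state between queries, and they are not exact, although the cost depends on $\delta$ only through $\log(1/\delta)$. We have not optimised the exponent $C$ and make no claim about practical speed. The proofs are valid for $d=2$ as well.
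\end{remark}

\section{Sampling schemes}
Let $L=\lceil C_*\log(NT/\delta)\rceil$, where $C_*$ is a large constant chosen last, and let $K$ be the least positive integer with $2^K\geq T$. Then $K\leq L$. Put
\begin{equation*}
\eta=e^{-L},\quad t_k=4L^22^k,\quad D=128L^2,\quad M=256L^3,\quad M_k=M-kD
\end{equation*}
for $0\leq k\leq K$. Note that $M_k\geq M/2$ and $D^2=64ML$. We use freely that $L$ is large in terms of $d$.

\subsection{Blocks and potentials}
We regard $X$ as the jump chain of a walk on the time interval $[0,t_K]$ which jumps at rate one in each of the $2d$ directions $e$. A \emph{block} $\beta$ of level $k$ consists of an interval $[it_k,(i+1)t_k]\subset[0,t_K]$, the position $a$ at its start, the numbers $n_e$ of jumps in the interval, and the number of earlier jumps. These determine the final position $b$. We call $a$ and $b$ the \emph{endpoints} of $\beta$.

The root block, of level $K$, has independent Poisson counts of mean $t_K$. A block of level $k\geq 1$ is split into two children $c=(c_1,c_2)$ by giving the first an independent $\mathrm{Bin}(n_e,1/2)$ share of each count. In a block of level $0$ the jumps are put in uniformly random order. The collection of all blocks and orderings is a \emph{configuration}, and this procedure gives it the law of the walk.

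A block of level $k$ is \emph{regular} if $|n_e-t_k|\leq L\sqrt{t_k}$ for all $e$. In that case $t_k/2\leq n_e\leq 3t_k/2$. The root is regular with probability at least $1-\eta$, and a regular root contains at least $T$ jumps. For regular $\beta$, let $P(c|\beta)$ be the probability of the splitting $c$ if both children are regular, and zero otherwise. The children are regular when each binomial share is within $L\sqrt{t_k}/5$ of $n_e/2$. By Hoeffding's inequality,
\begin{equation}\label{reg}
\sum_c P(c|\beta)\geq 1-4d\,e^{-L^2/20}\geq 1-\eta.
\end{equation}
Our schemes create only regular blocks.

Let $\Lambda_j(v)\subset\T$ be the ball around $v$ of radius $\rho_j=20L\sqrt{t_j}$ in the supremum distance, and let $V_j$ be its cardinality. Put
\begin{equation*}
w_j=\frac{At_j}{V_j},\qquad \chi_j(\beta,v)=1_{\{a\in\Lambda_j(v)\}}+1_{\{b\in\Lambda_j(v)\}},
\end{equation*}
where $A\leq L^C$ is chosen so that $w_0=2M$. For a regular block $\beta$ of level $k$ we define two potentials,
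\begin{align}
\varphi(\beta,v)&=w_k\chi_k(\beta,v)+\sum_cP(c|\beta)\{\varphi(c_1,v)+\varphi(c_2,v)\},\label{phi}\\
\psi(\beta,v)&=\sum_{j=0}^k w_j\chi_j(\beta,v),\label{psi}
\end{align}
where the sum in (\ref{phi}) is absent for $k=0$. The first does not increase on average under splitting. The second is explicit. The next lemma compares them and allows us to use $\varphi$ without computing it.

\begin{lem}\label{witness}
Let $B=1+L(146L)^d$. Then $\psi/2\leq\varphi\leq B\psi$. If $\psi(\beta,v)>0$, there is a procedure $\Witness(\beta,v)$, running in time $L^C$, which succeeds with probability $\varphi(\beta,v)/(B\psi(\beta,v))$. For each splitting $c$ and $i\in\{1,2\}$, it succeeds and returns $(c,i)$ with probability
\begin{equation*}
\frac{P(c|\beta)\varphi(c_i,v)}{B\psi(\beta,v)}.
\end{equation*}
Its remaining successes return nothing.
\end{lem}

The proofs of this and the following lemmas are postponed to Section~4. Until the last step of the proof of Theorem~\ref{walk}, we allow exact real arithmetic and exact draws from the uniform, exponential, binomial and Poisson laws.

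\subsection{Ideal scheme}
Repeated queries are answered from memory, so there are at most $N^d+T+1$ queries to handle. We introduce a clock $s$, unrelated to the time of the walk. It runs through $[q-1,q]$ during the $q$-th $\Visits$ query and otherwise stands still. Let $v(s)$ be the vertex being queried at clock time $s$. For every possible regular block, whether created or not, put
\begin{equation*}
\Phi(\beta)=\int_0^s\varphi(\beta,v(r))\,\mathrm{d}r,\qquad
\Psi(\beta)=\int_0^s\psi(\beta,v(r))\,\mathrm{d}r.
\end{equation*}
We suppress the dependence on $s$.

Blocks will be penalised by a nearly linear function of $\Phi$. With $\xi$ a Poisson variable of mean $x$, let
\begin{equation*}
S^0_k(x)=\E\left[\left(1-\frac{\xi}{M_k}\right)_+\right],\qquad
f^0_k(x)=-\frac{\mathrm{d}}{\mathrm{d}x}S^0_k(x)=\frac{\Prob[\xi<M_k]}{M_k}.
\end{equation*}
Define $x_k$ by $M_kf_k^0(x_k)=\eta$, and truncate at this point:
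\begin{equation*}
S_k(x)=(S_k^0(x)-S^0_k(x_k))_+,\qquad f_k(x)=f_k^0(x)1_{\{x<x_k\}}.
\end{equation*}
The right derivative of $S_k$ is $-f_k$, and
\begin{equation}\label{trunc}
0\leq S_k^0-S_k\leq\eta,\qquad 0\leq M_k(f_k^0-f_k)\leq\eta.
\end{equation}
For $\beta$ of level $k$ write $S(\beta)=S_k(\Phi(\beta))$ and $f(\beta)=f_k(\Phi(\beta))$. If $k\geq 1$, let
\begin{equation*}
Z(\beta)=\sum_cP(c|\beta)S(c_1)S(c_2),\qquad
\pi(c|\beta)=\frac{P(c|\beta)S(c_1)S(c_2)}{Z(\beta)}.
\end{equation*}
A number $\theta\geq 0$ is \emph{safe} for $\beta$ if
\begin{equation}\label{safe}
\theta M_{k-1}\leq M_{k-1}-\Phi(\beta)-D/4.
\end{equation}

\begin{lem}\label{surv}
\textup{(i)} We have $x_k\leq M_k+D/4$, and $\Prob[\xi<x-D/2]\leq\eta^4$ for $x<x_k$.

\textup{(ii)} If $\theta$ is safe for $\beta$, then $Z(\beta)\geq\theta+1/(16L)$.

\textup{(iii)} If $\beta$ has level $k\geq 1$ and $\Phi(\beta)<x_k$, then $\theta(\beta):=S(\beta)/(M_{k-1}f(\beta))$ is safe for $\beta$.
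\end{lem}

The state of the scheme is a binary tree of blocks. Initially it consists of the root, conditioned to be regular. When a block of level $0$ is created, its jumps are ordered at once and the pairs $(n,X_n)$ it contains are entered in a dictionary. A block of positive level which has been created but not split is a \emph{leaf}.

For a leaf $\beta$ of level $k$, a safe $\theta$ and the current vertex $v$, the operation $\Split(\beta,\theta)$ has two branches.
\begin{enumerate}
\item[(a)] For each $(c,i)$, with probability
\begin{equation}\label{branch}
\frac{\theta}{Z(\beta)}\,P(c|\beta)\,\frac{\varphi(c_i,v)}{\varphi(\beta,v)}\,M_{k-1}f(c_i)\,S(c_{3-i}),
\end{equation}
create the children $c$ and then, if $k\geq 2$, call $\Split(c_i,\theta(c_i))$.
\item[(b)] With the remaining probability, create children drawn from $\pi(\cdot|\beta)$.
\end{enumerate}
Branch (a) is void if $\theta=0$, and $\theta>0$ will occur only when $\varphi(\beta,v)>0$. By (\ref{phi}) and Lemma~\ref{surv}, the probabilities (\ref{branch}) sum to at most $\theta/Z(\beta)<1$, and the recursive call is safe. In both branches,
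\begin{equation}\label{birth}
\text{a block of level $k$ is created only while } \Phi<x_k.
\end{equation}

The ideal scheme follows three rules.
\begin{enumerate}
\item For $\Position(n)$, apply $\Split(\cdot,0)$ to the leaf containing the $n$-th jump until this jump lies in a block of level $0$. Then read the answer.
\item For $\Visits(v)$, run the clock for one unit. Meanwhile each leaf $\beta$ \emph{rings} at rate $\varphi(\beta,v)$. When a leaf of level $k$ rings, call $\Split(\beta,1/M_{k-1})$. At the end, return the times $n\leq T$ recorded for $v$ in the dictionary.
\item If a leaf $\beta$ of level $k$ reaches $\Phi(\beta)=M_k+D/2$, call $\Split(\beta,0)$.
\end{enumerate}
By (\ref{birth}) and rule~3, every leaf of level $k$ has $\Phi\leq M_k+D/2$. Hence all these calls are safe.

To \emph{complete} a leaf, split it according to $\pi$ and continue in the same way down to level $0$, with the clock held fixed. Let $\mu(\cdot|\beta)$ be the law of the resulting configuration below $\beta$. For a block of level $0$, let $\mu(\cdot|\beta)$ be the uniform law on orderings.

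\begin{lem}\label{law}
Run the ideal scheme against any strategy, and complete all leaves after the last query. The resulting configuration $\omega$ has a law within $2^K\eta$ of that of the walk in total variation, and all the answers given are correct for $\omega$.
\end{lem}

\subsection{Implementable scheme}
The ideal scheme cannot be run as it stands, because $\varphi$, $\Phi$ and $Z$ are long sums. We replace each of them by a sampling procedure.

We use a standard data structure for multisets of points of $\T$. It supports insertion, deletion, and counting and uniform sampling within a box, all in time $L^C$. It suffices to keep, in balanced search trees, the points in each non-empty product of dyadic intervals. Indeed, a point lies in $O(\log^dN)$ such products, and a box is a disjoint union of $O(\log^dN)$ of them. We keep one structure for the vertices already queried. For each $j$ we keep another for the endpoints of the leaves of level at least $j$.

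By (\ref{psi}), these structures let us compute $\sum_\beta\psi(\beta,v)$ over all leaves, and draw a leaf with probability proportional to $\psi(\beta,v)$. We make \emph{proposals} at rate $B\sum_\beta\psi(\beta,v)$. At each proposal we draw such a leaf, and it rings if $\Witness(\beta,v)$ succeeds. By Lemma~\ref{witness}, this gives exactly the rates of rule~2.

Next we define $\Count(\beta)$. Compute $\Psi(\beta)$ by range counting, adding the contribution of the current query. If $\Psi(\beta)\geq 4M$, return $M$. Otherwise draw a Poisson number, of mean $B\Psi(\beta)$, of independent vertices $v(r)$, where $r\in[0,s]$ has density proportional to $\psi(\beta,v(r))$. Run $\Witness(\beta,v(r))$ for each, and return the number of successes, capped at $M$. In the first case $\Phi(\beta)\geq 2M$. In the second, the number of successes is Poisson of mean $\Phi(\beta)$. Hence, up to probability $C\eta$, $\Count(\beta)$ takes time $L^C$ and has the law of $\min(\xi,M)$ with $\xi$ Poisson of mean $\Phi(\beta)$.

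A \emph{trial} for a block $\beta$ of level $k$ draws children $c$ by binomial splitting. If both are regular, it \emph{passes} with probability
\begin{equation*}
\prod_{i=1,2}\left(1-\frac{\Count(c_i)}{M_{k-1}}\right)_+ .
\end{equation*}
Otherwise it does not pass. Finally, $\Split'(\beta,\theta)$ consists of the following steps.
\begin{enumerate}
\item[(S1)] If $\theta=0$, go to (S3). Otherwise draw $J$ with $\Prob[J=j]=\theta(1-\theta)^j$, $j\geq 0$. In each of $J$ rounds, perform $512L^3$ new trials, let $\hat Z$ be the fraction which pass, and toss a coin with probability of heads $\min\{1,(1-\hat Z)/(1-\theta)\}$. If any coin shows tails, go to (S3).
\item[(S2)] Repeat $\Witness(\beta,v)$ until it succeeds. If it returns $(c,i)$, draw $n=\Count(c_i)$ and $n'=\Count(c_{3-i})$. If $n<M_{k-1}$, then with probability $(1-n'/M_{k-1})_+$ do the following and stop: create the children $c$ and, if $k\geq 2$, call $\Split'(c_i,(M_{k-1}-n)/M_{k-2})$. In all other cases go to (S3).
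\item[(S3)] Repeat trials until one passes, and create its children.
\end{enumerate}

\begin{lem}\label{impl}
Let $\theta$ be safe for $\beta$, with $\theta=0$ or $\theta\geq 1/M$. Then $\Split(\beta,\theta)$ and $\Split'(\beta,\theta)$ can be coupled so that, except with probability $L^C\eta$, they create the same blocks and $\Split'$ takes time at most $L^C$.
\end{lem}

The implementable scheme follows rules~1 and~2, with $\Split'$ in place of $\Split$ and with rings generated by proposals. It omits rule~3.

\section{Proofs}
\subsection{Proof of Lemma \ref{witness}}
Iterating (\ref{phi}) expresses $\varphi(\beta,v)$ as a sum of terms. A term is indexed by a dyadic subinterval $I$ of the interval of $\beta$, of level $j\leq k$, and by one of the two ends of $I$. Its value is $w_j$ times the probability, under unrestricted binomial splitting, of the following event: the $k-j$ splittings leading from $\beta$ to $I$ produce only regular blocks, and the position at the chosen end lies in $\Lambda_j(v)$. We call a term \emph{outer} if the chosen end is an end of the interval of $\beta$, and \emph{inner} otherwise.
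\smallskip\\
{\bf Step 1)}: The bounds.\\
There are two outer terms for each $j$. By (\ref{reg}), the outer terms sum to a value between $(1-K\eta)\psi$ and $\psi$. This gives $\varphi\geq\psi/2$.

Consider an inner term. Let $u$ be the distance in time from its chosen end to the nearer end of $\beta$, and let $t_m\leq u<t_{m+1}$. Then $j\leq m\leq k-1$. We suppose that the nearer end is the start of $\beta$, the other case being symmetric.

On the event in question, the first $u$ units of time of $\beta$ form a disjoint union of regular blocks of distinct levels at most $m$. Each coordinate of the displacement $y\in\Z^d$ over this time is thus at most $\sum_{l\leq m}2L\sqrt{t_l}\leq 7L\sqrt{t_m}$ in absolute value. So $y$ belongs to
\begin{equation*}
\mathcal{Y}=\{y\in\Z^d:\ \|y\|_\infty\leq 7L\sqrt{t_m},\ a+y\in\Lambda_j(v)\}.
\end{equation*}
Since $\rho_j+7L\sqrt{t_m}\leq\rho_{m+1}$, this set is empty unless $a\in\Lambda_{m+1}(v)$. Counting the lifts of points of $\T$ gives $|\mathcal{Y}|\leq V_j(1+15L\sqrt{t_m}/N)^d$.

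The numbers of jumps in the first $u$ units of time are independent $\mathrm{Bin}(n_e,u/t_k)$ variables, of variance at least $t_m/4$. Every atom of a binomial law of variance $\sigma^2$ is at most $1/\sigma$. The term is therefore at most
\begin{equation*}
p=w_j|\mathcal{Y}|\left(\frac{2}{\sqrt{t_m}}\right)^d
\leq At_j2^d\left(\frac{1}{\sqrt{t_m}}+\frac{15L}{N}\right)^d
\leq(146L)^d\frac{At_j}{V_{m+1}},
\end{equation*}
where we used $V_{m+1}\leq\min(N,58L\sqrt{t_m})^d$. At most $t_{m+1}/t_j$ terms have the given $j$, $m$ and nearer end. Their bounds $p$ add up to at most
\begin{equation*}
(146L)^dw_{m+1}1_{\{a\in\Lambda_{m+1}(v)\}}.
\end{equation*}
Summing over $j\leq m$, over $m$ and over both ends, we find that the bounds of all inner terms add up to at most $L(146L)^d\psi$. Hence $\varphi\leq B\psi$.
\smallskip\\
{\bf Step 2)}: The procedure.\\
Give each inner term its bound $p$. Give each outer term the bound $w_j$ if its endpoint lies in $\Lambda_j(v)$, and zero otherwise. Choose a term with probability equal to its bound divided by $B\psi$, and fail with the remaining probability. This takes time $L^C$, since the terms fall into $O(K^2)$ explicit classes on which the bound is constant.

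For an outer term, draw the splittings leading to $I$.

For an inner term, draw $y$ uniformly from $\mathcal{Y}$, which is a product of explicit periodic sets restricted to intervals. For each coordinate $l$, draw the number of negative jumps during the $u$ units of time from its binomial law. Set the number of positive jumps so that the displacement is $y_l$. Continue with probability $\sqrt{t_m}/2$ times the binomial probability of this number, and fail otherwise. Each count vector with displacement in $\mathcal{Y}$ is then retained with its true probability multiplied by $w_j/p$. Now draw the splittings leading to $I$ conditionally on this vector. The interval $I$ and the siblings along the way tile the interval of $\beta$, and the chosen end is a boundary of this tiling. So this takes one multinomial draw for each direction on each side of that end.

In both cases the procedure succeeds if all the blocks drawn are regular. If $j<k$, it returns the first splitting $c$ and the index $i$ of the child containing $I$. The probability of success through a given term is the value of that term divided by $B\psi$. The same holds after restriction to a given first splitting. Summing over the terms inside $c_i$ gives the stated formula.

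\subsection{Proof of Lemma \ref{surv}}
For $x\leq 2M$ and $y>0$, Chernoff's bound gives $\Prob[\xi\leq x-y]\leq e^{-y^2/(4M)}$. Since $D^2=64ML$, this bound is $\eta$ for $y=D/4$ and $\eta^4$ for $y=D/2$. This proves (i).

By (\ref{trunc}) we have $S_{k-1}(x)\geq 1-x/M_{k-1}-\eta$. Further, $S(c_1)S(c_2)\geq S(c_1)+S(c_2)-1$, and (\ref{phi}) gives
\begin{equation*}
\sum_cP(c|\beta)\{\Phi(c_1)+\Phi(c_2)\}\leq\Phi(\beta).
\end{equation*}
Together with (\ref{reg}) and (\ref{safe}), these yield
\begin{equation*}
Z(\beta)\geq 1-3\eta-\frac{\Phi(\beta)}{M_{k-1}}\geq\theta+\frac{D}{4M}-3\eta\geq\theta+\frac{1}{16L},
\end{equation*}
which is (ii).

For $x<x_k$ we have $\Prob[\xi<M_k]>\eta$. By (i),
\begin{equation*}
\frac{S_k(x)}{f_k(x)}\leq\E[M_k-\xi\,|\,\xi<M_k]\leq M_k-x+\frac D2+M\eta^3\leq M_{k-1}-x-\frac D4 .
\end{equation*}
This is (iii).

\subsection{Proof of Lemma \ref{law}}
A dot denotes the right derivative in the clock $s$. All the measures below live on finite sets.
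\smallskip\\
{\bf Step 1)}: Splitting compensates the change of $\mu$.\\
Let $\nu(\cdot|\beta,\theta)$ be the law of the configuration below $\beta$ obtained by $\Split(\beta,\theta)$ followed by completion. Clearly $\nu(\cdot|\beta,0)=\mu(\cdot|\beta)$. If $\varphi(\beta,v)=0$, then $\varphi(\cdot,v)$ vanishes on all possible regular descendants of $\beta$, so $\dot\mu(\cdot|\beta)=0$. We claim that for $\varphi(\beta,v)>0$ and safe $\theta$,
\begin{equation}\label{key}
\nu(\cdot|\beta,\theta)-\mu(\cdot|\beta)=-\frac{\theta M_{k-1}}{\varphi(\beta,v)}\,\dot\mu(\cdot|\beta).
\end{equation}

We argue by induction on the level $k$. For a splitting $c$, let $\mu_i=\mu(\cdot|c_i)$. Let $\nu_i=\nu(\cdot|c_i,\theta(c_i))$ if $k\geq 2$, and $\nu_i=\mu_i$ if $k=1$. We have $\dot S(c_i)=-f(c_i)\varphi(c_i,v)$. Combining this with (\ref{key}) for $c_i$, or with $\dot\mu_i=0$ when $k=1$, we obtain
\begin{equation}\label{child}
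-\frac{\mathrm{d}}{\mathrm{d}s}\{S(c_i)\mu_i\}=f(c_i)\varphi(c_i,v)\,\nu_i .
\end{equation}
Here both sides are read as zero if $\Phi(c_i)\geq x_{k-1}$ or $\varphi(c_i,v)=0$.

Write $Z=Z(\beta)$ and $\mu=\mu(\cdot|\beta)$. By definition,
\begin{equation*}
Z\mu=\sum_cP(c|\beta)\,\{S(c_1)\mu_1\}\otimes\{S(c_2)\mu_2\}.
\end{equation*}
Differentiating with (\ref{child}), we get
\begin{equation*}
G:=-\dot Z\mu-Z\dot\mu=\sum_{c,i}P(c|\beta)f(c_i)\varphi(c_i,v)S(c_{3-i})\,\nu_i\otimes\mu_{3-i},
\end{equation*}
a measure of total mass $-\dot Z$. Put $\kappa=\theta M_{k-1}/(\varphi(\beta,v)Z)$. By (\ref{branch}), branch (a) contributes $\kappa G$ to $\nu(\cdot|\beta,\theta)$. Branch (b) then contributes $(1+\kappa\dot Z)\mu$. Hence
\begin{equation*}
\nu(\cdot|\beta,\theta)-\mu=\kappa(G+\dot Z\mu)=-\kappa Z\dot\mu,
\end{equation*}
which is (\ref{key}).
\smallskip\\
{\bf Step 2)}: The law of $\omega$.\\
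Let $Q$ be the law of the configuration obtained by completing the present state. It is the product of the measures $\mu(\cdot|\beta)$ over the leaves, with everything already created held fixed. We show that each coordinate of $Q$ is a martingale along the run.

The calls $\Split(\cdot,0)$ in rules~1 and~3 preserve its conditional mean. While the clock runs, the factor of a leaf $\beta$ of level $k$ has drift
\begin{equation*}
\dot\mu(\cdot|\beta)+\varphi(\beta,v)\{\nu(\cdot|\beta,1/M_{k-1})-\mu(\cdot|\beta)\},
\end{equation*}
which is zero by (\ref{key}). Two leaves almost surely never ring together, so the product has zero drift too. The choice of the next query depends only on the past and does not change $Q$. Finally, $Q$ is bounded, has boundedly many jumps and is Lipschitz in $s$ between them. So it is a martingale, and given the root, $\omega$ has the law of the initial $Q$.

At $s=0$, $S$ is a positive constant on each level. Thus $\pi(\cdot|\beta)$ is the binomial splitting conditioned on regularity. By (\ref{reg}), conditioning the root and the $2^K-1$ splittings changes the law by at most $2^K\eta$.
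\smallskip\\
{\bf Step 3)}: The answers.\\
The answers to $\Position$ queries are plainly correct. Suppose a regular block of level $0$ can visit $v$. Its starting point is then within distance $3t_0/2\leq\rho_0$ of $v$, so that $\varphi(\beta,v)\geq w_0=2M$. Once the query $\Visits(v)$ has ended, such a block has $\Phi\geq 2M>x_0$. By (\ref{birth}), which also holds for completion, it cannot be created afterwards. Hence all visits of $\omega$ to $v$ are in the dictionary when the answer is read.

\subsection{Proof of Lemma \ref{impl}}
By (\ref{trunc}), the subprobability law of the children produced by a passing trial is within $C\eta$, in $\ell^1$, of $P(c|\beta)S(c_1)S(c_2)$. In particular, a trial passes with a probability $Z'$ satisfying $|Z'-Z(\beta)|\leq C\eta$. By Lemma~\ref{surv}~(ii), $Z'\geq\theta+1/(32L)$. So step (S3) draws from $\pi(\cdot|\beta)$ up to an error $CL\eta$.

Let $\theta\geq 1/M$. In a round of (S1), the truncation at $1$ matters only if $\hat Z<\theta$. By Hoeffding's inequality this has probability at most $\eta$. Without truncation the coin would have mean $(1-Z')/(1-\theta)$, and (S2) would be reached with probability
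\begin{equation*}
\sum_{j\geq 0}\theta(1-\theta)^j\left(\frac{1-Z'}{1-\theta}\right)^j=\frac{\theta}{Z'} .
\end{equation*}
Since $\E[J]\leq M$, step (S2) is reached with probability $\theta/Z(\beta)$ up to an error $L^C\eta$.

In (S2), the pair $(c,i)$ is returned with probability $P(c|\beta)\varphi(c_i,v)/\varphi(\beta,v)$. The two tests on $n$ and $n'$ succeed with probabilities $M_{k-1}f(c_i)$ and $S(c_{3-i})$, up to $C\eta$. This matches (\ref{branch}). Each loop, including the one over $J$ rounds, stops at each iteration with probability at least $L^{-C}$. So, apart from the recursive call, the running time is at most $L^C$ except with probability $L^C\eta$.

It remains to compare the recursive calls when $k\geq 2$. Fix $(c,i)$ and put $x=\Phi(c_i)$. If $x\geq x_{k-1}$, then $\Split$ never selects $(c,i)$, and the test $n<M_{k-1}$ succeeds with probability at most $C\eta$. Suppose $x<x_{k-1}$. Let $\xi$ be Poisson of mean $x$, and put
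\begin{equation*}
F=\{x-D/2\leq\xi<M_{k-1}\},\qquad \theta_\xi=\frac{M_{k-1}-\xi}{M_{k-2}} .
\end{equation*}
On $F$, the number $\theta_\xi$ is at least $1/M$ and is safe for $c_i$. By Lemma~\ref{surv}~(i) and (\ref{trunc}), the event $\{\xi<M_{k-1}\}\setminus F$ has probability at most $\eta$, and
\begin{equation}\label{mom}
|\Prob[F]-M_{k-1}f(c_i)|\leq\eta,\qquad
|\E[\theta_\xi1_F]-M_{k-1}f(c_i)\theta(c_i)|\leq 2\eta .
\end{equation}

Let $\lambda(\theta')$ be the law of the blocks created by $\Split(c_i,\theta')$. By (\ref{branch}), it is an affine function of the safe parameter $\theta'$, whose slope has $\ell^1$ norm at most $2/Z(c_i)\leq 32L$. So (\ref{mom}) shows that $\E[\lambda(\theta_\xi)1_F]$ is within $CL\eta$ of $M_{k-1}f(c_i)\lambda(\theta(c_i))$. The former describes the recursive call in (S2) with $\Split$ in place of $\Split'$. The latter describes the recursive call in branch (a).

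Let $\epsilon_k$ be the worst failure probability of the coupling at level $k$. We have shown that $\epsilon_1\leq L^C\eta$ and $\epsilon_k\leq\epsilon_{k-1}+L^C\eta$, with $C$ independent of $k$. Each level adds $L^C$ to the running time. As $k\leq L$, the lemma follows.

\subsection{Proof of Theorem \ref{walk}}
{\bf Step 1)}: Coupling of the two schemes.\\
Run both schemes with the same root and the same proposals for as long as they agree. By (\ref{birth}) and Lemma~\ref{surv}~(i), rule~3 applies to a leaf only if it does not ring while its $\Phi$ increases by $D/4$. For each of the fewer than $2^K$ intervals of positive level, this has probability at most $e^{-D/4}\leq\eta$. There are fewer than $2^K\leq 2T$ calls to $\Split$. By Lemmas~\ref{law} and~\ref{impl}, we can therefore couple the implementable scheme with a true walk so that, except with probability $TL^C\eta$, the following hold: the two schemes agree, $\omega$ is the configuration of that walk, all answers are correct, and each call to $\Split'$ takes time at most $L^C$.
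\smallskip\\
{\bf Step 2)}: The number of proposals.\\
Let $U_j(v)$ be the number of multiples of $t_j$ in $[0,t_K]$ at which the continuous-time walk is in $\Lambda_j(v)$. The leaves have disjoint interiors in time, and the ends of a leaf of level at least $j$ are multiples of $t_j$. So on the event of Step~1, at every moment,
\begin{equation}\label{rate}
\sum_{\text{leaves }\beta}\psi(\beta,v)\leq 2\sum_{j=0}^Kw_jU_j(v).
\end{equation}

The Poisson law of mean $t$ is unimodal with atoms at most $Ct^{-1/2}$. Hence the transition probabilities of the walk over time $t$ are at most $C(t^{-d/2}+N^{-d})$. From any starting point, $\E[U_j(v)]$ is then at most
\begin{equation*}
u_j=1+CV_j\sum_{i=1}^{t_K/t_j}\{(it_j)^{-d/2}+N^{-d}\}.
\end{equation*}
We have $t_j(it_j)^{-d/2}\leq 1/i$ and $t_j/V_j\leq 1+t_K/N^d$. It follows that
\begin{equation*}
w_ju_j\leq CA\left(L+\frac{t_K}{N^d}\right)\leq L^C\left(1+\frac{T}{N^d}\right).
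\end{equation*}
Markov's inequality and the strong Markov property, applied $L$ times as in Khasminskii's lemma, give $\Prob[U_j(v)\geq 4Lu_j]\leq\eta$.

Take a union bound over $j$ and $v$. By (\ref{rate}), outside a further event of probability $(K+1)N^d\eta$, the rate of proposals never exceeds some $r=L^C(1+T/N^d)\geq 3L$. Until the rate first exceeds $r$, the number of proposals in one query is dominated by a Poisson variable of mean $r$. This is at most $2r$ except with probability $\eta$.

Each proposal, together with the splittings and updates it causes, takes time $L^C$. The bound on $U_0(v)$ also bounds the size of the answer. A $\Position$ query needs at most $K$ calls to $\Split'$. So every query takes time at most $L^C(1+T/N^d)$. We enforce this bound by giving arbitrary answers from the first moment it would be exceeded.
\smallskip\\
{\bf Step 3)}: Finite precision.\\
Every random step is a choice with explicit probabilities, or a draw of an exponential, binomial or Poisson variable. With $CL$-bit arithmetic, each discrete draw can be made in time $L^C$ with error at most $\eta$ in total variation. For a binomial or Poisson variable of variance $\sigma^2$, use rejection from the uniform law on a window of width $CL(\sigma+1)$ around the mean, evaluating factorials by Stirling's series; see Devroye~\cite{D}.

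The only continuous quantity in the state is the clock. Since $\varphi$ and $\psi$ are at most $TL^C$, keeping the clock to $CL$ bits changes each subsequent probability by at most $\eta$. The test $\Psi\geq 4M$ in $\Count$ is insensitive to rounding, as both of its branches are valid near the threshold. The whole run has at most $(NTL)^C$ random steps.

Collecting the errors of the three steps, the total is at most $(NTL)^Ce^{-L}$, where $C$ does not depend on $C_*$. This is at most $\delta$ when $C_*$ is large, and the proof is complete.

\subsection{Proof of Theorem \ref{tree}}
{\bf Step 1)}: The torus and the box.\\
The expected hitting time of any vertex of $\T$ from any other is at most $CN^d\log N$; see Levin and Peres~\cite[Chapter~10]{LP}. By the Markov property and a union bound, a walk of $T=\lceil CN^d\log^2(N/\delta)\rceil$ steps visits every vertex except with probability $\delta/2$. Start it at the root and apply Theorem~\ref{walk} with error $\delta/2$. To answer $\Parent(v)$, let $n$ be the least element of $\Visits(v)$ and return $\Position(n-1)$. By (\ref{ab}) this proves (i) for the torus.

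For the box, use the torus of side $2N$ and fold each coordinate by $x\mapsto\min(x,2N-1-x)$. The folded walk is the simple random walk on the box with some holding steps inserted. These do not affect the tree (\ref{ab}). The first visit to $v$ is found by querying its $2^d$ preimages.
\smallskip\\
{\bf Step 2)}: The infinite lattice.\\
Let $m\leq CR^d$ be the number of edges in $[-R,R]^d$, and let $N>2R+1$. It suffices to show that, for some $N\leq(CR/\delta)^C$, the forest of $\Z^d$ and the tree of $\T$ have laws within $\delta/2$ of each other on these edges.

By the transfer current theorem~\cite{BP}, both laws are determinantal. That is, a set of edges is present with probability equal to the corresponding principal minor of a real symmetric matrix with spectrum in $[0,1]$. Call these matrices $Y$ and $Y'$. The entry of $Y$ for the edges $(x,x+e_i)$ and $(y,y+e_j)$ is the average over $z\in[-\pi,\pi]^d$ of
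\begin{equation*}
\frac{(e^{\mathrm{i}z_i}-1)(e^{-\mathrm{i}z_j}-1)\,e^{\mathrm{i}z\cdot(x-y)}}{\sum_l|e^{\mathrm{i}z_l}-1|^2}.
\end{equation*}
The entry of $Y'$ is the Riemann sum of mesh $2\pi/N$, with the term $z=0$ omitted. The integrand is bounded by $1$ and its gradient by $C(R+1/|z|)$. So corresponding entries differ by at most $CR/N$.

Every real symmetric matrix with spectrum in $[0,1]$ defines a determinantal law, see Lyons~\cite{Ly}. Replacing $Y$ by $(1-2\epsilon)Y+\epsilon I$ amounts to flipping each edge independently with probability $\epsilon$. This changes the law by at most $m\epsilon$, and the same holds for $Y'$.

Consider the convex set of symmetric matrices $W$ with spectrum in $[\epsilon,1-\epsilon]$. The probability that the edge set is exactly $F$ equals $(-1)^{|F^c|}\det(W-I_{F^c})$, where $I_{F^c}$ is the diagonal projection onto the complement of $F$. For a unit vector $h$, the law associated with $W+t\,hh^{\top}$ is therefore affine in $t$, and it is a probability measure for $|t|\leq\epsilon$. Its derivative in $t$ thus has $\ell^1$ norm at most $1/\epsilon$. By the spectral decomposition of the increment, the law is $(1/\epsilon)$-Lipschitz in $W$ for the trace norm on this convex set.

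The distance between our two laws is consequently at most
\begin{equation*}
2m\epsilon+\frac{Cm^2R}{N\epsilon}.
\end{equation*}
Take $\epsilon=\delta/(8m)$ and $N=\lceil Cm^3R/\delta^2\rceil$, and apply (i) with error $\delta/2$. This proves (ii).

\end{document}
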